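\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\RR}{\mathcal R}

\begin{document}

\title{An elementary proof of the local convergence of iterated projection bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Saroglou and Zvavitch: if a convex body $K\subset\R^d$, $d\ge3$,
has a curvature function uniformly close to a constant, then its iterated projection bodies $\Pi^mK$
tend to the ball in the Banach--Mazur distance. The proof stays in the uniform norm and uses neither
spherical harmonics nor smoothing estimates. It also gives the corresponding theorem of Fish, Nazarov,
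Ryabogin and Zvavitch for intersection bodies.
\end{abstract}

\section{Introduction}

Throughout, $\langle x,y\rangle$ and $|x|$ are the inner product and the norm of $\R^d$, the unit ball
and the unit sphere are $B_2^d$ and $\Sp^{d-1}$, and $u^\perp$ is the hyperplane through the origin
orthogonal to $u$. A \emph{convex body} $K$ is a compact convex set with nonempty interior; its support
function is $h_K(u)=\max_{x\in K}\langle x,u\rangle$. A \emph{star body} $K$ is a compact set,
star-shaped about the origin, whose radial function $\rho_K(u)=\max\{t\ge0:tu\in K\}$ is positive and
continuous on $\Sp^{d-1}$. Two origin-symmetric bodies are compared by their \emph{Banach--Mazur distance}
$$d_{BM}(K,L)=\inf\{t\ge1:\ L\subset TK\subset tL\ \text{ for some } T\in GL(d)\}.$$
The books \cite{Ga,Sc} contain the background that we need.

The \emph{projection body} $\Pi K$ of a convex body $K$ is given by
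$$h_{\Pi K}(u)=\mathrm{vol}_{d-1}(K|u^\perp)=\frac12\int_{\Sp^{d-1}}|\langle u,x\rangle|\,dS_K(x),
\qquad u\in\Sp^{d-1}.$$
Here $K|u^\perp$ is the orthogonal projection of $K$ and $S_K$ is its surface area measure. If $S_K$ has
a density with respect to spherical Lebesgue measure, we call this density the \emph{curvature function}
$f_K$. It need not be continuous, and $\|\cdot\|_\infty$ denotes the essential supremum on $\Sp^{d-1}$.

The operator $\Pi$ preserves the shape of the ball, but also that of the cube, and Weil \cite{W1} found
all polytopes $K$ for which $\Pi^2K$ is homothetic to $K$. So the ball does not attract every orbit
$\{\Pi^mK\}$. Saroglou and Zvavitch \cite[Theorem 1.1]{SZ} proved that it does attract the bodies of
almost constant curvature function. The purpose of this note is to give a simpler proof of their result,
which we state together with the rate that the proof provides.

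\begin{theorem}\label{main}
For every $d\ge3$ there are $\varepsilon_d,C_d>0$ and $\lambda_d\in(0,1)$ such that the following holds.
Suppose that a convex body $K\subset\R^d$ has absolutely continuous surface area measure, and that
$\varepsilon:=\|f_{TK}-1\|_\infty<\varepsilon_d$ for some $T\in GL(d)$. Then
$$d_{BM}(\Pi^mK,B_2^d)\le 1+C_d\,\lambda_d^{m/2}\,\varepsilon,\qquad m\ge1.$$
In particular, $\Pi^mK\to B_2^d$ in the Banach--Mazur distance.
\end{theorem}

The model for this result concerns Lutwak's \emph{intersection body} $IK$ of a star body $K$, defined by
$\rho_{IK}(u)=\mathrm{vol}_{d-1}(K\cap u^\perp)$ (see \cite{Lu1}). Fish, Nazarov, Ryabogin and Zvavitch
\cite{FNRZ} proved:

\begin{oldtheorem}\label{old}
For every $d\ge3$ there is $\varepsilon_d>0$ such that $d_{BM}(I^mK,B_2^d)\to1$ whenever $K\subset\R^d$
is a star body and $\|\rho_{TK}-1\|_\infty<\varepsilon_d$ for some $T\in GL(d)$.
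\end{oldtheorem}

We keep the general plan of \cite{FNRZ,SZ}: linearize at the ball, remove the quadratic part of the
perturbation by a linear map, and iterate. For both operators the linearization is $(d-1)\RR$, where
$\RR$ is the spherical Radon transform; in \cite{SZ} this link with $\RR$ is credited to Nazarov. In those
papers the contraction comes from the eigenvalues of $\RR$, and so it takes place in $L^2$. To control the
nonlinear terms and the linear maps, a scale of smoothness classes $\mathcal U_a$ is carried along. This
requires estimates for products, changes of variables, smoothing and interpolation, as well as a
preliminary regularization of $K$.

Later work also relies on spherical harmonics. Ortega-Moreno \cite{OM} used them, with the classes
$\mathcal U_a$, to treat iterations of smooth Minkowski valuations. Ivaki \cite{Iv} linearized the even
powers of $\Pi$ and showed, by the inverse function theorem, that near the ball in $C^2$ only ellipsoids
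are homothetic to their second projection body. Spektor \cite{Spe} studies $I^2$ near the ball in Sobolev
spaces, through a center manifold reduction.

What is new here is Lemma \ref{key}: modulo quadratic forms, $(d-1)^2\RR^2$ is a strict contraction in
the \emph{uniform} norm. It follows from a tangent line bound for the kernel of $\RR^2$ and the
Cauchy--Schwarz inequality. In the uniform norm the nonlinear terms are plainly of second order, and
changes of variables cost nothing, so no regularity has to be gained or tracked.

Theorem \ref{main} was applied in \cite{SZ} to prove a local form of Petty's conjecture, according to which
ellipsoids minimize $\mathrm{vol}_d(\Pi K)/\mathrm{vol}_d(K)^{d-1}$. Proofs of the full conjecture have now
been announced, in \cite{CFLXX} for $d=3$ and in \cite{OA} for $d\ge4$. We make no use of them.

Section 2 contains the whole proof of Theorem \ref{main}. In Section 3 we indicate the few changes that
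turn it into a proof of Theorem \ref{old}.

\section{Iterating the projection body operator}

We begin with notation and three classical formulas. Let $\sigma$ and $\sigma_u$ be the uniform probability
measures on $\Sp^{d-1}$ and on $\Sp^{d-1}\cap u^\perp$. For a bounded Borel function $\varphi$, put
$$\RR\varphi(u)=\int\varphi\,d\sigma_u,\qquad u\in\Sp^{d-1}.$$
By rotation invariance, $\int\RR\varphi\,d\sigma=\int\varphi\,d\sigma$. Hence $\RR$ is well defined, with
norm one, on $L^1$ and on $L^\infty$. Identities between densities hold almost everywhere, and $O(\eta)$
stands for a function whose uniform norm is at most $\eta$ times a constant depending only on $d$.

From now on we divide $\Pi$ by $\mathrm{vol}_{d-1}(B_2^{d-1})$, so that $\Pi B_2^d=B_2^d$. This changes
the bodies $\Pi^mK$ only by dilations. For $T\in GL(d)$ one has (see \cite[Theorem 4.1.5]{Ga} and \cite{Lu2})
\begin{equation}\label{cov}
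\Pi(TK)=|\det T|\,(T^*)^{-1}\Pi K,\qquad\quad
f_{TK}(v)=\frac{(\det T)^2}{|T^*v|^{d+1}}\,f_K\Big(\frac{T^*v}{|T^*v|}\Big).
\end{equation}
The third formula is due to Weil \cite{W2}. If $K$ has a bounded curvature function $f$, then $\Pi K$ has
the curvature function
\begin{equation}\label{weil}
f_{\Pi K}(u)=\det M_f(u),\qquad\text{where}\quad M_f(u)=(d-1)\int x\otimes x\,f(x)\,d\sigma_u(x)
\end{equation}
is regarded as an operator on $u^\perp$. (For positive continuous $f$, the operator $M_f(u)$ is the
Hessian of the normalized cosine transform of $f$, see \cite{MM}, so its determinant is the curvature
function of the zonoid generated by $f$. For bounded $f\ge0$, take uniformly bounded positive continuous
$f_j\to f$ in $L^1$. The zonoids converge, and hence their surface area measures converge weakly. Also
$\det M_{f_j}\to\det M_f$ in $L^1$, because $\|M_{f_j}-M_f\|\le(d-1)\RR|f_j-f|$.)

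The next lemma is the heart of the proof. The kernel \eqref{kernel} is classical (see, e.g., \cite{Ru}),
and the device of subtracting a minorant from a probability kernel is borrowed from Doeblin's argument for
Markov chains.

\begin{lemma}\label{key}
Let $d\ge3$. There is $\theta\in(0,1)$, depending only on $d$, such that for each
$\varphi\in L^\infty(\Sp^{d-1})$ one can find a quadratic form $q$ on $\R^d$ with
$$\|(d-1)^2\RR^2\varphi-q\|_\infty\le\theta\|\varphi\|_\infty .$$
\end{lemma}

\begin{proof}
Fix $u\in\Sp^{d-1}$. For $x\in\Sp^{d-1}$ let $t\in[0,\pi]$ be the angle between $u$ and $x$, and let
$s=\sin t$. Write $J_k=\int_0^\pi\sin^kt\,dt$.

The number $\RR^2\varphi(u)$ is the mean of $\varphi(x)$ when we first pick a uniform unit vector
$v\perp u$, and then a uniform unit vector $x\perp v$. The law of $x$ is invariant under the rotations
fixing $u$. Given $v$, the point $x$ is uniform on a $(d-2)$-dimensional sphere passing through $u$, so
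$t$ has density $s^{d-3}/J_{d-3}$. Under $\sigma$, the density of $t$ is $s^{d-2}/J_{d-2}$. Therefore
\begin{equation}\label{kernel}
\RR^2\varphi(u)=\int\frac cs\,\varphi(x)\,d\sigma(x),\qquad c=\frac{J_{d-2}}{J_{d-3}},
\qquad\int\frac cs\,d\sigma=1 .
\end{equation}

Define $r>0$ by $r^2=\int s^2\,d\sigma=1-\frac1d$. The tangent to the convex function $y\mapsto y^{-1/2}$
at $y=r^2$, evaluated at $y=s^2$, gives
$$\frac cs\ \ge\ p(u,x):=c\,\frac{3r^2-s^2}{2r^3},\qquad\text{and}\qquad\int p(u,x)\,d\sigma(x)=\frac cr .$$
Since $3r^2-s^2=(3r^2-1)|u|^2+\langle u,x\rangle^2$, the function
$q(u)=(d-1)^2\int p(u,x)\varphi(x)\,d\sigma(x)$ is the restriction of a quadratic form to the sphere.
The kernel $c/s-p$ is nonnegative, with integral $1-c/r>0$. Thus
$$|(d-1)^2\RR^2\varphi(u)-q(u)|\le\theta\|\varphi\|_\infty,\qquad\theta:=(d-1)^2\Big(1-\frac cr\Big).$$

It remains to see that $\theta<1$. By the Cauchy--Schwarz inequality, which is strict because $s$ is not
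constant, and by the recursion $J_{d-1}=\frac{d-2}{d-1}J_{d-3}$,
$$r>\int s\,d\sigma=\frac{J_{d-1}}{J_{d-2}}=\frac{d-2}{(d-1)\,c}.$$
Hence
\[
\frac cr>\frac{d-2}{(d-1)\,r^2}=\frac{d(d-2)}{(d-1)^2}=1-\frac1{(d-1)^2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{step}
Let $d\ge3$ and $\lambda=(1+\theta)/2$. There is $\varepsilon_d\in(0,\frac12)$ such that, whenever a convex
body $K$ satisfies $\|f_K-1\|_\infty\le\varepsilon\le\varepsilon_d$, some $T\in GL(d)$ satisfies
$\|f_{T\Pi^2K}-1\|_\infty\le\lambda\varepsilon$.
\end{lemma}

\begin{proof}
Write $f_K=1+\varphi$. The operator $M_1(u)$ is the identity on $u^\perp$. Hence the eigenvalues of the
symmetric operator $M_\varphi(u)$ lie in $[-\varepsilon,\varepsilon]$, and their sum is
$(d-1)\RR\varphi(u)$. By \eqref{weil},
$$f_{\Pi K}=\det(\mathrm{Id}+M_\varphi)=1+(d-1)\RR\varphi+O(\varepsilon^2).$$
We apply this once more, to the body $\Pi K$, and put $L=\Pi^2K$. By Lemma \ref{key},
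\begin{equation}\label{exp}
f_L=1+(d-1)^2\RR^2\varphi+O(\varepsilon^2)=1+q+\psi+O(\varepsilon^2),
\end{equation}
where $q$ is a quadratic form and $\|\psi\|_\infty\le\theta\varepsilon$. Note that
$q=(d-1)^2\RR^2\varphi-\psi=O(\varepsilon)$.

For small $\varepsilon$ there is thus a positive definite symmetric matrix $A$ with
$|Au|^2=1-\frac2{d+1}q(u)$ on $\Sp^{d-1}$, and then $|Au|^{d+1}=1-q(u)+O(\varepsilon^2)$. Take
$T=(\det A)^{2/(d-1)}A^{-1}$. The second formula in \eqref{cov}, together with \eqref{exp}, gives
$$f_{TL}\Big(\frac{Au}{|Au|}\Big)=|Au|^{d+1}f_L(u)=1+\psi(u)+O(\varepsilon^2).$$
The map $u\mapsto Au/|Au|$ is a diffeomorphism of the sphere, so it preserves the uniform norm. Therefore
$\|f_{TL}-1\|_\infty\le\theta\varepsilon+O(\varepsilon^2)$, which is at most $\lambda\varepsilon$ if
$\varepsilon_d$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{cov}, $\Pi$ takes linear images of a body to linear images of its projection body. Starting from
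$K_0=TK$ and applying Lemma \ref{step} repeatedly, we obtain linear images $K_j$ of $\Pi^{2j}K$ with
$\|f_{K_j}-1\|_\infty\le\eta_j:=\lambda^j\varepsilon$. The integral formula for $h_{\Pi K_j}$ gives
$$(1-\eta_j)B_2^d\subset\Pi K_j\subset(1+\eta_j)B_2^d .$$
Since $\Pi$ preserves inclusions and is homogeneous of degree $d-1$, also
$$(1-\eta_j)^{d-1}B_2^d\subset\Pi^2K_j\subset(1+\eta_j)^{d-1}B_2^d .$$
So for both $m=2j+1$ and $m=2j+2$,
$$d_{BM}(\Pi^mK,B_2^d)\le\Big(\frac{1+\eta_j}{1-\eta_j}\Big)^{d-1}=1+O(\lambda^j\varepsilon).$$
As $j\ge m/2-1$, the theorem follows with $\lambda_d=\lambda$.
\end{proof}

\section{Proof of Theorem \ref{old}}

Normalize $I$ so that $IB_2^d=B_2^d$. In polar coordinates, $\rho_{IK}=\RR(\rho_K^{d-1})$. Suppose that
$\rho_K=1+\varphi$ with $\|\varphi\|_\infty\le\varepsilon$ small, and put $L=I^2K$. Then
$\rho_{IK}=1+(d-1)\RR\varphi+O(\varepsilon^2)$, so \eqref{exp} holds with $\rho_L$ in place of $f_L$. This
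time choose $A$ with $|Au|^2=1-2q(u)$ on $\Sp^{d-1}$. We get
$$\rho_{AL}\Big(\frac{Au}{|Au|}\Big)=|Au|\,\rho_L(u)=1+\psi(u)+O(\varepsilon^2),$$
and hence $\|\rho_{AL}-1\|_\infty\le\lambda\varepsilon$ for small $\varepsilon$. The operator $I$ obeys the
same rule $I(TK)=|\det T|(T^*)^{-1}IK$ as $\Pi$ does (see \cite[Chapter 8]{Ga}). By induction, there are
linear images $K_j$ of $I^{2j}K$ lying between the balls $(1\pm\lambda^j\varepsilon)B_2^d$. Then $IK_j$ lies
between the balls $(1\pm\lambda^j\varepsilon)^{d-1}B_2^d$, and so the even and the odd iterates both tend
to the ball. \qed

\medskip
We close by pointing out where the restriction $d\ge3$ was used. It enters through the kernel
\eqref{kernel}: in the plane, $\RR^2$ is the identity on even functions and Lemma \ref{key} fails. For
$d=3$, the constant in that lemma is $\theta=4(1-\sqrt6/\pi)\approx0.88$.

\end{document}
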